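\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Subcritical flow for the forced KdV equation]{Long time asymptotics of subcritical flow over an obstacle for the forced Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the forced Korteweg--de Vries equation for a subcritical stream meeting a compactly supported obstacle. For small obstacles satisfying an explicit inequality, which holds for every bump, we prove that the flow started from rest converges locally, at the rate $t^{-3/2}$, to a steady flow which is flat upstream and cnoidal downstream. When the inequality is reversed, as it is for every hole, this steady flow is generically linearly unstable. For obstacles of any size, we show that a steady limit must be flat upstream, and we find the exact relation between its upstream level and its drag.
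\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q53, 35B40, 37K15, 76B20.}

\noindent{\small{\sc Keywords}: Forced Korteweg--de Vries equation, radiation condition, upstream influence, Weyl function, steepest descent.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Inverse scattering, combined with the steepest descent technique of Deift and Zhou \cite{DZ}, describes in great detail how decaying solutions of equations of Korteweg--de Vries (KdV) type behave for large times. An external force, even one confined to a bounded interval, destroys the simple evolution of the scattering data. If the force works at a constant rate, the solution also fails to decay and its $L^2$-norm is unbounded, so that the usual perturbative arguments do not apply either.

The standard example is the forced KdV equation
\begin{equation}\label{fkdv}
u_t+cu_x+6uu_x+u_{xxx}+F'(x)=0,\qquad u(x,0)=u_0(x).
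\end{equation}
It models the surface elevation $u$ of a shallow stream which arrives from $x=+\infty$ and passes over an obstacle of profile $F$ \cite{Ak,GS,Wu}. We treat the subcritical case $c>0$, in which waves of wavenumber $\sqrt c$ can stand still in the stream.

The steady solutions of \eqref{fkdv} form a three-parameter family. One of them is traditionally singled out by a radiation condition, which allows waves only behind the obstacle. For linearized water waves, Stoker \cite{St} justified this rule by letting $t\to\infty$ in the initial value problem. In a nonlinear theory even the upstream level is in doubt. Benjamin \cite{Be} argued from a balance of impulse that lee waves are accompanied by an \emph{upstream influence}, and McIntyre \cite{Mc} examined this effect to second order in the amplitude. For \eqref{fkdv}, the accepted picture of the long time behaviour is due to Grimshaw and Smyth \cite{GS,Sm}. It rests on computation and modulation theory; see \cite{EH} for a review. Keeler and Blyth \cite{KB} recently found numerically that the related hydraulic falls are stable over a bump and unstable over a dip.

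The rigorous results include global well-posedness \cite{BZ} and the justification of the model on finite time scales \cite{Du}. To our knowledge, no solution starting from rest has been proved to converge to a flow with lee waves. Two questions are thus open. Does the flow become steady? If it does, which steady solution is selected?

We answer the second question for obstacles of any size. A steady limit is flat upstream at some level $h\in[0,c/6]$, and its drag equals $\frac12h(c+2h)^2$. For the first question, let $F=\eps f$ with $\eps>0$ small. We prove convergence provided that
\begin{equation}\label{cond}
\hat f(0)+\tfrac{\sqrt3}{2}\,|\hat f(\sqrt c)|>0,\qquad \hat f(\xi)=\int_\R f(x)e^{-i\xi x}dx .
\end{equation}
If the inequality is reversed and $\hat f(\sqrt{3c})\ne0$, the selected flow is linearly unstable, however small $\eps$ is.

The proof uses the integrability of the equation on the two sides of the obstacle. The Weyl functions of the two half-lines satisfy Riccati equations in time (see for example \cite{Sa}). Their analyticity is a form of the global relation of Fokas \cite{Fo}, which was solved for the unknown boundary values of KdV in \cite{TF,Le1}. We use it to replace the half-lines by three exact boundary conditions. As in the work of Boutet de Monvel, Its and Kotlyarov \cite{BIK} on the nonlinear Schr\"odinger equation, we work with the phase function of the limiting state rather than that of the initial state. Along its steepest descent paths the boundary conditions have a memory which fades like $t^{-3/2}$. This rate was found for the wavemaker problem, to second order of perturbation theory, by Bona and Lenells \cite{BL}. Our selection argument is in the spirit of the admissibility conditions of \cite{Le2}.

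The main difficulty comes from waves of zero group velocity. They feel the obstacle only after a time of order $\eps^{-2}$, and \eqref{cond} says that it does not trap them. Before that time the transient has size $\eps t^{-1/2}$. Its time integral is therefore not small, and the nonlinear estimates have to exploit its oscillation.

\section{Notation}

Let $I=[-\ell,\ell]$ and let $F,u_0\in C_c^\infty((-\ell,\ell))$ be real. Then \eqref{fkdv} has a unique global solution, which is smooth in $t$ with values in the Schwartz class. On bounded time intervals its Sobolev norms are $O(\eps)$ if those of the data are. We refer to \cite{BZ} for the Sobolev theory; the weighted estimates of \cite{Ka} are unaffected by a compactly supported force.

For $h\in\R$, let $U=U_h$ denote the steady solution defined by
\begin{equation}\label{steady}
U''+cU+3U^2+F=ch+3h^2,\qquad U=h\ \text{ for }x\ge\ell .
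\end{equation}
Its drag is $D=\int FU'dx$; note that $\frac{d}{dt}\int\frac12u^2dx=\int Fu_x\,dx$.

All our statements are invariant under the KdV scaling, so in the proofs we take $c=12$. Put
\[
q=-2-u,\quad Q=-2-U,\quad a=-2-h,\quad v=q-Q,\quad y=(v,v_x,v_{xx})^T .
\]
Then $q_t-6qq_x+q_{xxx}=F'$, $Q''=3Q^2-3a^2+F$, and
\begin{equation}\label{veq}
v_t+v_{xxx}-6(Qv)_x=6vv_x .
\end{equation}
For $z\in\C$ let $p=4z+2Q$ and
\begin{equation}\label{P}
P(x,z)=Q'^2+p^2(Q-z)-pQ''=-16z^3+12a^2z+B(x)-pF,
\end{equation}
where $B=Q'^2-2Q^3+6a^2Q$. Since $B'=2Q'F$, the cubics $P_\pm=P(\pm\ell,\cdot)$ are
\begin{equation}\label{Ppm}
P_+(z)=(4z+2a)^2(a-z),\qquad P_-(z)=P_+(z)+2D .
\end{equation}

We write $\jb t=1+|t|$ and use the weights
\[
w(t)=\jb t^{-1/2}\jb{\eps^2t}^{-1},\qquad W(t)=\jb t^{1/2}\jb{\eps^2t}^{-1/2},\qquad \rho=\frac wW=\jb t^{-3/2}W .
\]
They satisfy $\int_0^tw\lesssim W(t)\le\eps^{-1}$, $w^2\le\rho\le w$, and $\int_0^\infty\rho\lesssim|\ln\eps|$. For $t\ge1$ let $\|g\|_{(t)}$ be the norm of $g$ in $H^1((t-1,t))$, where $g$ may take values in a Hilbert space. Unless stated otherwise, implied constants are independent of $\eps$ and of time.

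\section{Main Result}

The steady flow is selected by the relation
\begin{equation}\label{sel}
2D=h(c+2h)^2,
\end{equation}
which by \eqref{Ppm} is equivalent to $P_-(-2)=0$.

\begin{assumption}\label{ass}
We have $F=\eps f$ and $u_0=\eps u_1$, where $f,u_1\in C_c^\infty((-\ell,\ell))$ are fixed real functions and $\eps>0$ is sufficiently small, depending on $c$, $\ell$, $f$ and $u_1$.
\end{assumption}

Under this assumption the implicit function theorem gives a unique small solution $h$ of \eqref{sel}. It is analytic in $\eps$ and of order $\eps^2$. Hence $U=\eps U_1+O(\eps^2)$ on $I$, where $U_1''+cU_1=-f$ and $U_1=0$ for $x\ge\ell$. Since $2\int fU_1'=(U_1'^2+cU_1^2)(-\ell)=|\hat f(\sqrt c)|^2$, we get
\begin{equation}\label{hD}
2D=\eps^2|\hat f(\sqrt c)|^2+O(\eps^3),\qquad h=\eps^2c^{-2}|\hat f(\sqrt c)|^2+O(\eps^3).
\end{equation}
For $x\le-\ell$ we have $2D=Q'^2-2(Q-a)^2(Q+2a)$. Thus $D\ge0$, and downstream $U$ is a cnoidal wave, which reduces to a constant only if $D=0$.

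\begin{theorem}\label{main}
Let $c>0$, let Assumption \ref{ass} hold, and let $U=U_h$, where $h$ is the small solution of \eqref{sel}.
\begin{itemize}
\item[(a)] If \eqref{cond} holds, then the solution of \eqref{fkdv} satisfies
\begin{equation}\label{rate}
\|u(\cdot,t)-U\|_{C^2(I)}\le\frac{C\eps}{(1+t)^{1/2}(1+\eps^2t)},\qquad t\ge0,
\end{equation}
with $C$ independent of $\eps$.
\item[(b)] If \eqref{cond} holds, then for each such $\eps$ and every $R>0$,
\[
\|u(\cdot,t)-U\|_{L^2(-R,R)}=O(t^{-3/2}),\qquad t\to\infty .
\]
\item[(c)] If $\hat f(0)+\frac{\sqrt3}2|\hat f(\sqrt c)|<0$ and $\hat f(\sqrt{3c})\neq0$, then the linearized operator $v\mapsto-v'''-cv'-6(Uv)'$ on $L^2(\R)$ has an eigenvalue whose real part is positive and of order $\eps^3$.
\end{itemize}
\end{theorem}

The second theorem requires no smallness.

\begin{theorem}\label{any}
Let $c>0$ and let $F,u_0\in C_c^\infty((-\ell,\ell))$ be real. If $u(\cdot,t)$ converges in $C^2(I)$ as $t\to\infty$, then the limit is $U_h$ for some $h\in[0,c/6]$ satisfying \eqref{sel}.
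\end{theorem}

\begin{remark}[Upstream influence]\upshape
By Theorem \ref{any}, a steady limit has the undisturbed level upstream if and only if its drag vanishes. Moreover, no steady limit has drag greater than $4c^3/27$.
\end{remark}

\begin{remark}[Bumps and holes]\upshape
Condition \eqref{cond} holds whenever $\int f>0$. If $f\le0$ and $f\not\equiv0$, then $|\hat f(\sqrt c)|\le-\hat f(0)$, so the reverse inequality holds. Part (c) is a linear statement, and we make no claim about the nonlinear evolution in that case.
\end{remark}

Sections \ref{trans}--\ref{asym} prepare the proof of Theorem \ref{main}, and both theorems are proved in Section \ref{proofs}. Theorem \ref{any} uses only Section \ref{first}.

\section{Transformations of the exterior problem}\label{trans}

We replace the equation on $|x|\ge\ell$ by boundary conditions at $x=\pm\ell$.

\subsection{First transformation}\label{first}
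We first pass from $q$ to its Weyl functions. For $\kappa\in\C$ put $z=-2-\kappa^2$ and $\lambda_0(\kappa)=8\kappa^3+24\kappa$. Let $\psi_\pm=(\psi_1,\psi_2)^T$ solve
\begin{equation}\label{lax}
\psi_t=\begin{pmatrix}-q_x&4z+2q\\(4z+2q)(q-z)-q_{xx}&q_x\end{pmatrix}\psi,\qquad\psi(0)=\begin{pmatrix}1\\ \kappa\end{pmatrix},
\end{equation}
with the coefficients evaluated at $x=\pm\ell$. Then $m_\pm=\psi_2/\psi_1$ is meromorphic in $\kappa$ and satisfies
\begin{equation}\label{ric}
m_t=(4z+2q)(q-z-m^2)+2q_xm-q_{xx},\qquad m(0)=\kappa .
\end{equation}

\begin{lemma}\label{weyl}
\begin{itemize}
\item[(a)] If $\pm\re\kappa<0$ and $\im z>0$, then $\pm\im m_\pm>0$. If $\kappa\in i\R$, then $\im(\psi_2\bar\psi_1)=\im\kappa$.
\item[(b)] For any $T$ and $C$ we have $m_\pm=\kappa+O(\kappa^{-1})$ as $\kappa\to\infty$ in the set $\{\pm\re\kappa\le0\}\cup\{\re\lambda_0\le C\}$, uniformly for $0\le t\le T$.
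\end{itemize}
\end{lemma}

\begin{proof}
Let $\pm\re\kappa\le0$, and let $\phi$ be the Jost solution of $-\phi''+q\phi=z\phi$ with $\phi\sim e^{\kappa x}$ as $x\to\pm\infty$. On $\pm x\ge\ell$ the function $q$ solves the KdV equation and is initially constant, and \eqref{lax} is the time part of the Lax pair. Hence $\psi_\pm=e^{\mp\kappa\ell-\lambda_0t/2}(\phi,\phi_x)^T(\pm\ell,t)$. Thus $m_\pm=\phi_x/\phi$, and (a) and the first case of (b) are standard properties of Jost solutions.

Now let $\re\lambda_0\le C$. The equation $m_x+m^2=q-z$ has a formal solution $m=\kappa-u/(2\kappa)+\cdots$ whose coefficients are differential polynomials in $u$. Its residual $\mathcal R$ in \eqref{ric} satisfies $\mathcal R_x+2m\mathcal R=0$ near $x=\pm\ell$, so $\mathcal R$ vanishes as a formal series. Truncate the series after the term $\kappa^{-5}$, and let $\Delta$ be the difference between $m_\pm$ and this truncation. Then $\Delta(0)=0$ and
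\[
\Delta_t=(\lambda_0+O(1))\Delta+O(\kappa^2)\Delta^2+O(\kappa^{-3}).
\]
Gronwall's inequality gives $\Delta=O(\kappa^{-3})$ on $[0,T]$.
\end{proof}

\subsection{Second transformation}
From now on Assumption \ref{ass} is in force. When $q=Q$, the equilibria of \eqref{ric} are
\begin{equation}\label{M}
M=\frac{Q'-\lambda/2}{p},\qquad \lambda^2=4P_\pm(z),
\end{equation}
and $\lambda$ is the growth rate of the linearization at $M$. We take $\lambda$ as the new spectral parameter. We need one branch $z_1(\lambda)$ at $x_1=-\ell$ and two branches $z_2(\lambda)$, $z_3(\lambda)$ at $x_2=x_3=\ell$.

Define $\omega_j>0$ by $\omega_1^2=-4P_-(a/2)$ and $\omega_2^2=\omega_3^2=-4P_+(a/2)$. By \eqref{Ppm} and \eqref{hD},
\begin{equation}\label{om}
\omega_j=16+O(\eps^2),\qquad 0\le\omega_2-\omega_1=\tfrac18\eps^2|\hat f(\sqrt{12})|^2+O(\eps^3).
\end{equation}
Let $\Omega_j$ be the $\lambda$-plane cut along the two rays $\{\pm i\omega_j-s:s\ge0\}$. These are the paths of steepest descent, and we call their endpoints \emph{thresholds}. Let $\bar\Omega_j$ be $\Omega_j$ together with both edges of each cut.

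The roots $r_1,r_2,r_3$ of
\[
r^3-6ar+\lambda=0
\]
are analytic in $\Omega_2$. We label them so that $\re r_1<0<\re r_2,\re r_3$ for $\re\lambda>0$, and $r_1=r_2$ at $i\omega_2$. Then $r_1(0)=0$, while $r_2$ and $r_3$ never vanish. For $j=2,3$ put $z_j=a-r_j^2/4$; then \eqref{M} gives $M_j=-r_j/2$.

\begin{lemma}\label{branches}
There is a root $z_1(\lambda)$ of $4P_-(z)=\lambda^2$ which equals $a-r_1^2/4$ when $\eps=0$. Define $M_1$ by \eqref{M}. For $j=1,2,3$ there is a branch $\kappa_j$ of $\sqrt{-2-z_j}$ such that the following hold.
\begin{itemize}
\item[(a)] The functions $z_j$, $M_j$, $\kappa_j$ and $1/p$ are analytic in $\Omega_j$ and continuous on $\bar\Omega_j$. Near a threshold they are analytic in $(\sqrt{\lambda\mp i\omega_j},\eps)$.
\item[(b)] We have $|\kappa_j-M_j|\lesssim\eps\jb\lambda^{-1/3}$ and $\lambda_0(\kappa_j)=\lambda+O(1)$ on $\bar\Omega_j$.
\end{itemize}
\end{lemma}

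\begin{proof}
For $j=2,3$ take $\kappa_j=M_j(1+h/M_j^2)^{1/2}$. For $j=1$ the equation reads
\[
64(z-a/2)^2(z+a)=-(\lambda^2+\omega_1^2).
\]
At $\eps=0$ its roots are $a-r_j^2/4$. Since $r_1+r_2+r_3=0$ and $r_2r_3\ne0$, the first root is simple except at the thresholds. The dilation $\lambda\mapsto16\lambda/\omega_1$ makes the domain independent of $\eps$, and the implicit function theorem then continues this root in $\eps$. At the thresholds we apply the theorem to the square root of the equation, and at infinity we use the variables $\lambda^{-1/3}$ and $z\lambda^{-2/3}$. At $\eps=0$ we have $p=-r_2r_3$, so $p\ne0$ for small $\eps$.

By \eqref{sel}, $P_-(z)=(-2-z)P_0(z)$, where $P_0$ is a quadratic close to $(4z-4)^2$. Hence $\kappa_1=-\lambda/(2\sqrt{P_0(z_1)})$ is single-valued in $\Omega_1$, including at $\lambda=0$. This proves (a), and also (b) for bounded $\lambda$. For large $\lambda$, part (b) follows from
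\[
M^2-\kappa^2=Q+2+(2Q'M-Q'')/p,\qquad\lambda=2Q'-2pM .\qedhere
\]
\end{proof}

Fix $j$, evaluate $Q$, $v$ and $y$ at $x_j$, and drop the index. By \eqref{ric}, the function $\mu=m(t,\kappa(\lambda))-M(\lambda)$ satisfies
\[
\mu_t=\lambda\mu+Ly+2v^2+(2v_x-4Mv)\mu-(p+2v)\mu^2,
\]
where $L=L_j(\lambda)$ is the row vector
\begin{equation}\label{L}
L=(4Q+2z-2M^2,\ 2M,\ -1).
\end{equation}

\subsection{Third transformation}
At a threshold $\mu$ does not decay in time, so the term $p\mu^2$ has to be removed there. Put $\varpi=0$ for $j=2,3$. For $j=1$ put $\varpi=(1+\lambda^2/\omega_1^2)(p|_{\lambda=0}/p)^4$. Define
\[
\beta=\frac{p(1-\varpi)}\lambda,\qquad\nu=\frac{\mu}{1-\beta\mu}.
\]
The function $\beta$ is regular at $\lambda=0$, and $\beta=-1/(2M)+O(M^{-3})$ at infinity. Substitution gives
\begin{equation}\label{nu}
\nu_t=\lambda\nu+Ly+2v^2+b_1\nu+(b_2-b_0)\nu^2,
\end{equation}
where $b_0=p\varpi$ and
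\begin{align*}
b_1&=2v_x-4Mv+2\beta(Ly+2v^2),\\
b_2&=-2v+\beta(2v_x-4Mv)+\beta^2(Ly+2v^2).
\end{align*}
The terms of order $M$ in $b_1$ cancel. Thus $b_1$ and $b_2$ are polynomials in $y$ without constant term, and their coefficients are bounded on $\bar\Omega_j$. The function $b_0$ is bounded and contains the factor $\lambda^2+\omega_j^2$. By Lemma \ref{branches}(b), and because $m_t(0)=0$,
\begin{equation}\label{init}
|\nu(\lambda,0)|\lesssim\eps\jb\lambda^{-1/3},\qquad\nu_t(\lambda,0)=0 .
\end{equation}

\begin{lemma}\label{nopoles}
If $|\nu|\le\frac12$ on the edges of the cuts for $0\le t\le T$, then $|\nu|\le\frac12$ on $\bar\Omega_j\times[0,T]$. Moreover, $\nu=O(\lambda^{-1/3})$ at infinity, with a constant depending on $T$.
\end{lemma}

\begin{proof}
If $\re\lambda\le C$, then $\re\lambda_0(\kappa_j)$ is bounded above. If $\re\lambda>C$ with $C$ large, then $\re\lambda_0(\kappa_j)>0$, so $\kappa_j\notin i\R$ and $\re\kappa_j$ has the sign of $-\re r_j$. In both cases Lemma \ref{weyl}(b) applies and gives the decay at infinity.

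As a map into the Riemann sphere, $\nu$ is continuous in $(\lambda,t)$. At a first time at which $\sup_\lambda|\nu|=1$, the function $\nu$ would be analytic in $\Omega_j$, and the maximum principle would give $|\nu|\le\frac12$. So there is no such time, and the maximum principle applies on all of $[0,T]$.
\end{proof}

\subsection{The problem on the interval}
Suppose that the hypothesis of Lemma \ref{nopoles} holds for $j=1,2,3$ and some $T\ge2$. Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le\frac12$ and $\chi=1$ for $t\ge1$. Then
\begin{equation}\label{chinu}
\begin{gathered}
(\chi\nu)_t=\lambda\chi\nu+L\chi y+2\chi v^2+n,\\
n:=\chi\big(b_1\nu+(b_2-b_0)\nu^2\big)+\chi'\nu .
\end{gathered}
\end{equation}
At a point $\zeta=\pm i\omega_j-s$ of a cut, let $[\,\cdot\,]$ denote the value on the lower edge minus the value on the upper edge. Define
\[
Z_\pm(s,t)=\int_0^te^{\zeta(t-\tau)}[n](\zeta,\tau)\,d\tau,\qquad
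g_j=2\chi v^2+\frac1{2\pi i}\sum_\pm\int_0^\infty Z_\pm\,ds .
\]
By Lemma \ref{nopoles}, $Z_\pm=O(s^{-4/3})$, and Cauchy's formula gives
\begin{equation}\label{cauchy}
n(\lambda,t)=\frac1{2\pi i}\sum_\pm\int_0^\infty\frac{[n](\zeta,t)}{\lambda-\zeta}\,ds .
\end{equation}
Write $\mathcal L_Tg=\int_0^Te^{-\lambda t}g\,dt$. Since $(\partial_t-\zeta)Z_\pm=[n]$, we have
\[
\mathcal L_T[n]=(\lambda-\zeta)\mathcal L_TZ_\pm+e^{-\lambda T}Z_\pm(s,T).
\]
Applying $\mathcal L_T$ to \eqref{chinu}, with the same $\lambda$, and to \eqref{veq}, we obtain for $\re\lambda\ge1$
\begin{equation}\label{reduced}
\begin{aligned}
L_j(\lambda)\,\mathcal L_T(\chi y)(x_j)&=-\mathcal L_Tg_j+O(e^{-T\re\lambda}),\qquad j=1,2,3,\\
(\lambda+\partial_x^3-6\partial_xQ)\,\mathcal L_T(\chi v)&=\mathcal L_TN+O(e^{-T\re\lambda})\quad\text{in }L^2(I).
\end{aligned}
\end{equation}
Here $N=6\chi vv_x+\chi'v$, and the constants may depend on $T$. We collect the unknowns and the right-hand sides as
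\begin{align*}
V&=(v|_I,\,y(-\ell),\,y(\ell))\in H^2(I)\times\C^6,\\
\Phi&=(N,g_1,g_2,g_3)\in L^2(I)\times\C^3 .
\end{align*}

\section{The linear problem}\label{lin}

In view of \eqref{reduced} we study the boundary value problem
\begin{equation}\label{bvp}
\begin{gathered}
\lambda v+v'''-6(Qv)'=N\ \text{ on }I,\\
L_j(\lambda)y(x_j)=-g_j,\quad j=1,2,3 .
\end{gathered}
\end{equation}
Let $G(\lambda):\Phi\mapsto V$ be its solution operator, and let $d$ be the distance from $\lambda$ to the nearest threshold.

\begin{lemma}\label{resolvent}
Assume \eqref{cond}. Then $G$ exists and is continuous for $\re\lambda\ge0$, and it is analytic for $\re\lambda>0$. There is a $\delta>0$, independent of $\eps$, such that in this half-plane $G$, $G'$ and $G''$ are $O(1)$ for $d\ge\delta$, while for $d\le\delta$
\begin{equation}\label{Gbounds}
\|G\|\lesssim\frac1{\eps+\sqrt d},\qquad\|G^{(k)}\|\lesssim\frac{d^{1/2-k}}{\eps^2+d},\quad k=1,2 .
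\end{equation}
\end{lemma}

The proof occupies the next two subsections.

\subsection{Away from the thresholds}
Fix any small $\delta$, and let $\re\lambda\ge-\delta/4$ and $d\ge\delta/2$. In this region $|r_i-r_j|\gtrsim\jb\lambda^{1/3}$ for $i\ne j$, $\re r_1\le C$, and $\re r_2,\re r_3\ge-C$. Put
\[
\Pi_j(X)=\prod_{i\ne j}(X-r_i)=X^2+r_jX+r_j^2-6a,\qquad v_j=\Pi_j(\partial_x)v .
\]
Then
\[
v_j'-r_jv_j=N+6((Q-a)v)',\qquad v^{(k)}=\sum_j\frac{r_j^kv_j}{\Pi_j(r_j)},\quad k=0,1,2 .
\]
By \eqref{L}, $L_jy=-v_j(\ell)$ for $j=2,3$. Since $z_1$ is a simple root here, we have $z_1=a-r_1^2/4+O(\eps^2)$ and $M_1=-r_1/2+O(\eps\jb\lambda^{-1/3})$. Hence $L_1y=-v_1(-\ell)+O(\eps\|v\|_{C^1})$. Integrating for $v_1$ from $-\ell$, and for $v_2$ and $v_3$ from $\ell$, we find
\[
\|v\|_{C^2(I)}\lesssim\|\Phi\|+\eps\|v\|_{C^1(I)} .
\]
For small $\eps$ this gives uniqueness, hence existence, and $\|G\|\lesssim1$. Cauchy's estimates give the bounds on the derivatives.

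\subsection{Near the thresholds}
By conjugation it is enough to take $\lambda$ near $16i$. Put $r_0=-2i$ and
\[
\sigma_j=\Big(\frac{\lambda-i\omega_j}{6i}\Big)^{1/2},\qquad j=1,2,
\]
with the branch in $\Omega_j$ which lies in the closed fourth quadrant when $\re\lambda\ge0$. Let $O_k$ stand for $O((\eps+|\sigma_1|+|\sigma_2|)^k)$. Then $r_1=r_0-\sigma_2+O_2$. Since $z_1=a/2$ at $\sigma_1=0$, Lemma \ref{branches} also gives
\[
\tilde r:=\frac{\lambda}{4z_1+2a}=r_0-\sigma_1+O_2 .
\]

Let $\varphi$ solve $\lambda\varphi+\varphi'''-6(Q\varphi)'=0$ with $\varphi=e^{r_1x}$ for $x\ge\ell$. It spans the solutions which satisfy the two homogeneous conditions at $\ell$. Put $y_\varphi=(\varphi,\varphi',\varphi'')^T$ and $E=L_1y_\varphi(-\ell)$.

To compute $E$, let $z$ be any root of $4P_-(z)=\lambda^2$, and define $M(x)$ and $L(x)$ by \eqref{M} and \eqref{L} for all $x$. Differentiation gives
\begin{equation}\label{transport}
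\begin{gathered}
\Xi:=M'+M^2-Q+z=\frac{P_-(z)-P(x,z)}{p^2},\\
(Ly_\varphi)'=-2M\,Ly_\varphi+2\Xi\,(\varphi'-2M\varphi).
\end{gathered}
\end{equation}
By \eqref{P}, $\Xi=\eps f/p+O(\eps^2)$, and $\Xi=0$ for $x\le-\ell$.

Take $z=z_1$. At $x=\ell$ we have $M=-\tilde r/2$ and $z_1=a-M^2+O(\eps^2)$, so
\[
e^{-r_1\ell}Ly_\varphi(\ell)=-(r_1^2+\tilde rr_1+\tilde r^2-6a)+O_2=-6i(\sigma_1+\sigma_2)+O_2 .
\]
On $I$ we have $p=-8+O_1$, $-2M=r_0+O_1$, and $\varphi=e^{r_0x}+O_1$ in $C^1$. Hence
\[
(Ly_\varphi)'=(r_0+O_1)Ly_\varphi+i\eps fe^{r_0x}+O_2 ,
\]
and integration over $I$ yields
\begin{equation}\label{E}
E=-6ie^{-r_0\ell}\big(\sigma_1+\sigma_2+\tfrac\eps6\hat f(0)\big)+O_2 .
\end{equation}
By \eqref{om},
\begin{equation}\label{sig}
\sigma_1^2-\sigma_2^2=\eps^2\delta_0^2+O(\eps^3),\qquad\delta_0:=\frac{|\hat f(\sqrt{12})|}{4\sqrt3},
\end{equation}
and \eqref{cond} states that $\delta_0+\hat f(0)/6>0$.

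Let $\re\lambda\ge0$. Then $\sigma_1$ and $\sigma_2$ lie in the same quadrant, so
\[
|\sigma_1+\sigma_2|^2\ge|\sigma_1|^2+|\sigma_2|^2\ge\eps^2\delta_0^2-C\eps^3 .
\]
If $\hat f(0)>0$, all three terms in the bracket in \eqref{E} lie in that quadrant. If $\hat f(0)\le0$, then $\delta_0>0$, and the third term is at most a fixed fraction, less than one, of $|\sigma_1+\sigma_2|$. In either case, for $d\le\delta$ with $\delta$ small,
\[
|E|\gtrsim\eps+|\sigma_1|+|\sigma_2| .
\]

The vectors $L_2$ and $L_3$ are independent near $16i$. We can therefore solve the equation together with the two conditions at $\ell$, and then add a multiple of $\varphi$ to satisfy the condition at $-\ell$. This shows that $E$ and $EG$ are analytic functions of $(\sigma_1,\sigma_2)$, uniformly bounded on a fixed bidisc. The bounds \eqref{Gbounds} now follow from the chain rule, and Lemma \ref{resolvent} is proved.

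\subsection{Decay in time}
For fixed $\eps$, the function $G$ is bounded and analytic in the right half-plane. Hence the Fourier multiplier $G(\partial_t)$ is bounded on $L^2$ and causal. For a function $V(t)$ with boundary components $y$, put
\[
S(t)=\sum_{j,\pm}\Big(\Big|\int_0^ty(x_j,\tau)\,d\tau\Big|+\Big|\int_0^te^{\mp i\omega_j\tau}L_j(\pm i\omega_j)y(x_j,\tau)\,d\tau\Big|\Big).
\]

\begin{lemma}\label{decay}
Assume \eqref{cond}. Let $\Phi\in H^1(\R)$ vanish for $t\le0$ and satisfy
\begin{equation}\label{Phi}
\|\Phi\|_{(t)}\lesssim\eps\jb t^{-3/2}+\eps^{5/4}\rho(t).
\end{equation}
Then $V=G(\partial_t)\Phi$ satisfies $\|V\|_{(t)}\lesssim\eps w(t)$ and $S(t)\lesssim\eps|\ln\eps|$.
\end{lemma}

\begin{proof}
Use a fixed smooth cutoff to write $G(i\xi)=G_0+G_\infty$, where $G_0$ has compact support and $G_\infty=0$ for $d\le\delta$.

The kernel of $G_0$ is $O(w(t))$. For $|t|\le1$ this holds because $G_0$ is integrable. For $1\le|t|\le\eps^{-2}$, estimate the Fourier integral directly on $d\le1/|t|$, and integrate by parts once on the complement. By \eqref{Gbounds} this gives $O(|t|^{-1/2})$. For $|t|\ge\eps^{-2}$, first integrate by parts on the whole line and then treat $G_0'$ in the same way. This gives $O(\eps^{-2}|t|^{-3/2})$.

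The symbol $G_\infty$ has two bounded derivatives. By Plancherel's theorem, it maps $L^2(k-1,k)$ into $L^2(t-1,t)$ with norm $O(\jb{t-k}^{-2})$. Applying both bounds to $\Phi$ and $\Phi_t$ gives
\[
\|V\|_{(t)}\lesssim\sum_{k\ge1}w(t-k)\|\Phi\|_{(k)}\lesssim(\eps+\eps^{5/4}|\ln\eps|)\,w(t).
\]
For $t/2\le k\le2t$ we used here that $\jb t^{-3/2}W\le\rho W=w$.

For the bound on $S$, note that the Fourier transform $\hat\Phi$ is $O(\eps)$ in $L^2\cap L^\infty$, and that
\[
\Big|\int_0^te^{-i\omega\tau}k(\tau)\,d\tau\Big|\le\int_\R\frac{|\hat k(\xi)|}{|\xi-\omega|}\,d\xi .
\]
Take first $\omega=\pm\omega_j$ and $k=L_j(i\omega)y+g_j$. The boundary condition gives $\hat k=(L_j(i\omega)-L_j(i\xi))\hat y$. Near $\omega$ the integrand is therefore bounded by $C\eps|\xi-\omega|^{-1/2}(\eps+|\xi-\omega|^{1/2})^{-1}$, whose integral is $O(\eps|\ln\eps|)$. Near $-\omega$ we use that $G$ is integrable. Elsewhere we use $|\hat k|\lesssim\|\hat\Phi\|$ and the Cauchy--Schwarz inequality. Take next $\omega=0$ and $k=V-G(0)\Phi$. Now the integrand is $O(\eps)$ near $0$, and the rest is as before. Since $\|\Phi\|_{L^1}\lesssim\eps$, the bound on $S$ follows.
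\end{proof}

\section{Asymptotic Analysis}\label{asym}

We now estimate $\Phi$ in terms of $V$. Put
\[
\eta=\eps|\ln\eps|^2,\qquad\eta_1=\eps|\ln\eps|^4,\qquad\eta_2=\eps|\ln\eps|^6 .
\]

\begin{lemma}\label{nonlin}
Suppose that $T\ge2$ and that
\begin{equation}\label{boot}
\|V\|_{(t)}\le\eta w(t)\quad(1\le t\le T),\qquad S(t)\le\eta\quad(0\le t\le T).
\end{equation}
Then the hypothesis of Lemma \ref{nopoles} holds, and so does \eqref{Phi} for $1\le t\le T$.
\end{lemma}

\begin{proof}
We have $|y|\lesssim\eta w$ on $[0,T]$, and $V=O(\eps)$ in $H^1(0,2)$. The terms $N$ and $2\chi v^2$ are $O(\eta^2w^2+\eps e^{-t})$ in the norm $\|\cdot\|_{(t)}$, which is acceptable since $w^2\le\rho$. It remains to estimate $\nu$ and $Z$ at a point $\zeta=i\omega-s$, where $\omega=\pm\omega_j$. Write \eqref{nu} as
\begin{equation}\label{gam}
\nu_t=(\zeta+\gamma)\nu+Ly+2v^2,\qquad\gamma=b_1+(b_2-b_0)\nu .
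\end{equation}

\emph{Step 1: the range $s\ge1$.} Here $|L|\lesssim s^{2/3}$, and $\gamma$ is small as long as $\nu$ is. Duhamel's formula, \eqref{init} and continuity in $t$ give $|\nu|\lesssim s^{-1/3}\eta w(t)$. Moreover,
\[
\nu_{tt}=\big(\zeta+b_1+2(b_2-b_0)\nu\big)\nu_t+O(s^{2/3}|y_t|),\qquad\nu_t(0)=0,
\]
so Young's inequality gives $\|\nu\|_{(t)}\lesssim s^{-1/3}\eta w(t)$. For $t\le2$ we may replace $\eta$ by $\eps$. Consequently
\[
\|n\|_{(t)}+s\|Z\|_{(t)}\lesssim s^{-1/3}(\eta^2w(t)^2+\eps e^{-t/2}),
\]
and $\int_1^\infty Z\,ds$ satisfies \eqref{Phi}.

\emph{Step 2: the size of $\nu$ for $s\le1$.} Here $|b_0|\lesssim s$. The bound on $S$ controls the integral of the linear part of $b_1$, so
\begin{equation}\label{b1}
\Big|\int_\tau^tb_1\Big|\lesssim\eta\min\{1,(t-\tau)\jb\tau^{-1/2}\},\qquad\int_0^T|b_2|\lesssim\frac\eta\eps .
\end{equation}
As long as $|\nu|\le\eps^{1/2}$, it follows that $|\exp\int_\tau^t(\zeta+\gamma)|\le2e^{-s(t-\tau)/2}$. This gives a first bound,
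\begin{equation}\label{crude}
|\nu|\lesssim\eta\,\alpha(t),\qquad\alpha(t):=e^{-st/2}+\int_0^te^{-s(t-\tau)/2}w(\tau)\,d\tau .
\end{equation}

For a second bound let $\nu^0=\int_0^te^{\zeta(t-\tau)}L(\zeta)y\,d\tau$, and write $L(\zeta)=L(i\omega)+O(\sqrt s)$. After an integration by parts, the contribution of $L(i\omega)$ is at most $2\sup S$. The remainder contributes at most $C\eta\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau$. Hence $|\nu^0|\lesssim\eta$. The difference $\nu-\nu^0$ solves \eqref{gam} with $Ly$ replaced by $\gamma\nu^0$, and $|\gamma|\lesssim\eta w+s$. Therefore $|\nu|\lesssim\eta^2/\eps=\eta_1$. Since $\eta_1\ll\eps^{1/2}$, both bounds persist up to time $T$. Together with Step 1, this verifies the hypothesis of Lemma \ref{nopoles}.

Splitting the integral in \eqref{crude} at $t/2$ gives
\begin{equation}\label{alpha}
s\alpha(t)\lesssim w(t)+sW(t)e^{-st/4}\lesssim\jb t^{-1/2}.
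\end{equation}
Thus the two bounds combine to
\[
|\nu|\lesssim\eta_1\theta(t),\qquad\theta(t):=\min\{1,s^{-1}\jb t^{-1/2}\}.
\]

\emph{Step 3: the jump for $s\le1$.} Let $\nu$ and $\nu^*$ be the values on the lower and upper edges. Subtracting the two equations, we get
\begin{equation}\label{jump}
[\nu]_t=(\zeta+\tilde\gamma)[\nu]+[L]y+J,
\end{equation}
where
\[
\tilde\gamma=b_1+(b_2-b_0)(\nu+\nu^*),\qquad J=[b_1]\nu^*+[b_2-b_0](\nu^*)^2 .
\]
By Lemma \ref{branches}(a), $[L]=O(\sqrt s)$, $[b_1]$ and $[b_2]$ are $O(\sqrt s|y|)$, $[b_0]=O(s^{3/2})$, and $[\nu](0)=O(\eps\sqrt s)$. In particular,
\[
|J|\lesssim\sqrt s\,\eta\eta_1\theta\,(w+s\alpha).
\]
Let $\Gamma(\tau,t)=\int_\tau^t\tilde\gamma$. The minimum in \eqref{b1} is at most $(1+s(t-\tau))\theta(\tau)$, and $\int_\tau^t|b_2|\,|\nu+\nu^*|$ is at most $C\eta_2$ times that minimum. Since $\theta$ is nonincreasing, we conclude that
\[
|\Gamma(\tau,t)|\lesssim\eta_2(1+s(t-\tau))\theta(\tau).
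\]

For $t\le1$, both $Z$ and $Z_t$ are $O(\eps)$. For $t\ge1$, equation \eqref{chinu} shows that $Z=[\nu]-\int_0^te^{\zeta(t-\tau)}\chi[L]y\,d\tau$. Solving \eqref{jump}, we find
\[
Z=e^{\zeta t+\Gamma(0,t)}[\nu](0)+\int_0^te^{\zeta(t-\tau)}\big\{(1-\chi)[L]y+(e^\Gamma-1)[L]y+e^\Gamma J\big\}\,d\tau .
\]
It follows that
\[
|Z|\lesssim\eps\sqrt s\,e^{-st/4}+\eta\eta_2\sqrt s\int_0^te^{-s(t-\tau)/4}\theta(\tau)w(\tau)\,d\tau .
\]
For the term $s\alpha$ in $J$ we have inserted the definition of $\alpha$, exchanged the order of integration, and used again that $\theta$ is nonincreasing.

Now integrate over $0\le s\le1$. The first term gives $\eps\jb t^{-3/2}$. In the second term, apart from the factor $\eta\eta_2$, the range $\tau\le t/2$ gives $\jb t^{-3/2}W=\rho$. The range $\tau\ge t/2$ gives
\[
w(t)\int_0^1s^{-1/2}\theta(t)\,ds\lesssim w\jb t^{-1/4}\le\rho\,W^{1/2}\le\eps^{-1/2}\rho .
\]
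Since $\eta\eta_2\eps^{-1/2}\le\eps^{5/4}$, the integral $\int_0^1|Z|\,ds$ is bounded by the right-hand side of \eqref{Phi}. Finally, $Z_t=\zeta Z+[n]$, and by \eqref{alpha} we have, for $t\ge1$,
\[
|[n]|\lesssim\eta\eta_1(\theta w+sWe^{-st/4}).
\]
So $\int_0^1|Z_t|\,ds$ obeys the same bound.
\end{proof}

\section{Proof of the Main Result}\label{proofs}

\subsection{Convergence over the obstacle}
For small $\eps$ the bounds \eqref{boot} hold with $T=2$. Suppose that they hold for some $T\ge2$. By Lemma \ref{nonlin}, $\Phi$ satisfies \eqref{Phi} up to time $T$. Extend $\Phi$ beyond $T$ by reflection and a cutoff, so that \eqref{Phi} holds for all $t$.

By \eqref{reduced} and Lemma \ref{resolvent}, the Laplace transform of $\chi V1_{[0,T]}-G(\partial_t)\Phi$ is $O(e^{-T\re\lambda})$ for $\re\lambda\ge1$. By the Paley--Wiener theorem, $\chi V=G(\partial_t)\Phi$ on $[0,T]$. Lemma \ref{decay} now gives
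\begin{equation}\label{final}
\|V\|_{(t)}\le C\eps w(t),\qquad S(t)\le C\eps|\ln\eps|
\end{equation}
for $t\le T$, with $C$ independent of $T$ and $\eps$. This improves \eqref{boot} strictly. Since the solution is smooth, a continuity argument shows that \eqref{final} holds for all times.

By \eqref{veq}, $v$ is then also $O(\eps w(t))$ in $L^2(t-1,t;H^4(I))$. Interpolation with the bound in $H^1(t-1,t;H^2(I))$ gives $\|v(\cdot,t)\|_{H^3(I)}\lesssim\eps w(t)$. This proves part (a) of Theorem \ref{main}.

\subsection{Convergence outside the obstacle}
In this subsection constants may depend on $\eps$ and $R$. Let $\mp\re\kappa\ge K$ with $K$ large. Let $M_\pm(\kappa)$ be the equilibrium \eqref{M} at $\pm\ell$ which is asymptotic to $\kappa$, and let $\lambda$ be its growth rate. By the first identity in \eqref{transport} on the left, and trivially on the right, $M_\pm$ is the logarithmic derivative of the decaying solution for the potential $Q$. We claim that
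\begin{equation}\label{mM}
|m_\pm(t,\kappa)-M_\pm(\kappa)|\lesssim|\kappa|^{-1}\jb t^{-3/2}.
\end{equation}

Suppose first that $\re\lambda\ge-1$. Exactly three large values of $\kappa$ correspond to $\lambda$, one near each of the points $-r_j/2$. Since $\re r_1\le C$ and $\re r_2,\re r_3\ge-C$, we must have $\kappa=\kappa_j(\lambda)$, with $j=1$ on the left and $j\in\{2,3\}$ on the right. By \eqref{jump}, $|[\nu]|\lesssim\sqrt s\,(e^{-st/4}+\int_0^te^{-s(t-\tau)/4}w\,d\tau)$ for $s\le1$, so $\int_0^1|[\nu]|\,ds\lesssim\jb t^{-3/2}$. By Step 1, $|[\nu]|\lesssim s^{-1/3}\jb t^{-3/2}$ for $s\ge1$. Formula \eqref{cauchy}, with $\nu$ in place of $n$, now gives \eqref{mM}.

If $\re\lambda\le-1$, use \eqref{nu} with $\varpi=0$. An integration by parts and \eqref{final} give
\[
\int_0^te^{\lambda(t-\tau)}(Ly+2v^2)\,d\tau=O(|\kappa|^{-1}\jb t^{-3/2}).
\]
Since $b_1$ and $b_2$ are small and $\nu(0)=O(\kappa^{-1})$, Duhamel's formula gives \eqref{mM} again.

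We recover the potential by means of Simon's $A$-function \cite{Si,GeS}. For a smooth bounded potential $\mathsf q$ on $[0,\infty)$, the Weyl function at the point $x$ and the energy $-k^2$ equals $-k-\int_0^\infty A(\xi,x)e^{-2k\xi}d\xi$ for large $\re k$. The function $A$ is continuous and satisfies
\[
A(0,x)=\mathsf q(x),\qquad\partial_xA=\partial_\xi A+\int_0^\xi A(\xi-\xi',x)A(\xi',x)\,d\xi' .
\]
Apply this to $q+2$ and $Q+2$ on either half-line, with $x$ now the distance from $\pm\ell$. Let $\tilde A$ be the difference of the two $A$-functions, and put $H(x)=\|\tilde A(\cdot,x)\|_{L^2(0,R-x)}$. By \eqref{mM} and the Paley--Wiener theorem, $H(0)\lesssim\jb t^{-3/2}$. Integration along characteristics gives
\[
|\tilde A(\xi,x)-\tilde A(\xi+x,0)|\le\int_0^x(C+H)H\,dx',\qquad\xi+x\le R .
\]
Gronwall's inequality gives $H\lesssim t^{-3/2}$ on $[0,R]$ for large $t$. Setting $\xi=0$ in the last display proves part (b).

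\subsection{Instability}
The derivation of \eqref{E} did not use \eqref{cond}. Under the hypothesis of (c) we have $\hat f(0)/6<-\delta_0$, so the function $X+(X^2+\delta_0^2)^{1/2}+\hat f(0)/6$ has a simple zero $X_*>0$. By \eqref{E}, \eqref{sig} and Rouch\'e's theorem, $E$ vanishes at a point $\lambda$ with $\sigma_2=\eps X_*+O(\eps^2)$. At this point $\re\sigma_1\asymp\re\sigma_2\asymp\eps$ and $\re\lambda=O(\eps^3)$. We show that $\re\lambda>0$ and that $\varphi\in L^2(\R)$.

Let $z^{(1)}=z_1$, $z^{(2)}\approx-1$ and $z^{(3)}\approx2$ be the roots of $4P_-(z)=\lambda^2$, and let $L^{(i)}(x)$ be the corresponding vectors. On $x\le-\ell$ the function $Q$ is periodic, with a period close to $2\pi/\sqrt{12}$. By \eqref{transport}, the $L^{(i)}$ are left eigenvectors of the monodromy matrix there. The Floquet exponent $k_i$ is the mean of $-2M$, which equals the mean of $\lambda/p$. The equation for $Q$ shows that $Q-a$ has mean $O(\eps^2)$, so
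\[
k_1=r_0-\sigma_1+O(\eps^2),\qquad k_2=r_0+\sigma_1+O(\eps^2).
\]
The exponent $k_3$ is analytic in $\lambda$ near $16i$ and is imaginary for imaginary $\lambda$. Its derivative is close to $r_3'\approx1/36$. Hence $\re k_3=(\frac1{36}+o(1))\re\lambda$.

Since $E=0$, we have $\varphi=\varphi_2+\varphi_3$ for $x\le-\ell$, where $\varphi_i$ is a Floquet solution with exponent $k_i$. The vector $y_{\varphi_2}$ is annihilated by $L^{(1)}$ and $L^{(3)}$, so it is proportional to $(1,r_0,r_0^2)+O(\eps)$. At $\eps=0$ the third Floquet multiplier is simple, because $6/\sqrt{12}\notin\mathbb Z$. Hence $y_{\varphi_3}$ is proportional to $(1,4i,-16)+O(\eps)$.

Apply \eqref{transport} with $z=z^{(3)}$, for which $p=4+O(\eps)$ and $-2M=4i+O(\eps)$. We have $L^{(3)}y_\varphi(\ell)=O(\eps^2)$, because $\Pi_3(r_1)=0$. On $I$,
\[
(L^{(3)}y_\varphi)'=(4i+O(\eps))L^{(3)}y_\varphi+i\eps fe^{-2ix}+O(\eps^2).
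\]
Thus $|L^{(3)}y_\varphi(-\ell)|=\eps|\hat f(6)|+O(\eps^2)$. Since $6=\sqrt{3c}$, it follows that $|\varphi_3(-\ell)|\asymp\eps$ and $|\varphi_2(-\ell)|\asymp1$.

The eigenvalue equation implies the energy identity
\[
2\re\lambda\,(|\varphi'|^2+6Q|\varphi|^2)=\mathcal F',\qquad\mathcal F=2\re(\lambda\varphi\bar\varphi')+|\varphi''-6Q\varphi|^2 .
\]
Integrate it over $(x_*,\infty)$, where $x_*=-\eps^{-3/2}$. For $e^{r_1x}$ and for $\varphi_2$, the density $|\varphi'|^2+6Q|\varphi|^2$ is $-8+O(\eps)$ times the squared modulus, and both functions decay at a rate of order $\eps$. We have $|\varphi_3|\asymp\eps$ on $[x_*,-\ell]$, so the terms containing $\varphi_3$ contribute $O(1)$. The integral of the density is therefore negative and of order $\eps^{-1}$.

At $x_*$ the function $\varphi_2$ is exponentially small, so $\mathcal F(x_*)=(144+o(1))|\varphi_3(x_*)|^2$ is positive and of order $\eps^2$. We conclude that $\re\lambda$ is positive and of order $\eps^3$. Then $\re k_3>0$, so $\varphi$ decays at both ends of the line. This completes the proof of Theorem \ref{main}.

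\subsection{Obstacles of arbitrary size}
We finally prove Theorem \ref{any}. Let $Q$ be the limit of $q$. Integrating the equation over $(t,t+1)$ shows that $Q''=3Q^2-A_0+F$ on $I$, for some constant $A_0$. Define $P_\pm$ by the first formula in \eqref{P}. As before, $P_+=-16z^3+4A_0z+\mathrm{const}$ and $P_-=P_++2D$. For $z\notin[-2,\infty)$ choose $\kappa$ with $\pm\re\kappa<0$.

The matrix in \eqref{lax} converges to a matrix whose eigenvalues are the two square roots of $P_\pm(z)$. Their real parts are distinct unless $P_\pm(z)\le0$. In that hyperbolic case, Perron's theorem (see \cite[Ch.~IV]{Co}) states that the direction of $\psi_\pm$ tends to an eigendirection, and that $t^{-1}\ln|\psi_\pm|$ tends to the real part of the corresponding eigenvalue $\Theta_\pm(z)$. Thus $m_\pm\to(Q'+\Theta_\pm)/p$ for almost every $z$ in the upper half-plane.

By Lemma \ref{weyl}(a) and Vitali's theorem, the limit is analytic there and its imaginary part has the sign $\pm$. So $P_\pm$ has an analytic square root in the upper half-plane. Its roots $e_0^\pm\le e_1^\pm\le e_2^\pm$ are therefore real, and
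\[
\Theta_\pm(z)=\pm4i\prod_{k=0}^2(z-e_k^\pm)^{1/2}
\]
with principal branches. The boundary values on $\R$ have two properties.
\begin{itemize}
\item[(i)] \emph{$\im\Theta_\pm$ is nonincreasing on $(-\infty,-2)$.} The functions $t^{-1}\ln|\psi_\pm|$ are subharmonic, symmetric under conjugation, and locally uniformly bounded in $\C\setminus[-2,\infty)$. Hence the even extension of $\re\Theta_\pm$ is subharmonic. Its Laplacian on the real axis has density $-2(\im\Theta_\pm)'$.
\item[(ii)] \emph{$\re\Theta_\pm\ge0$ on $(-2,\infty)$.} By Lemma \ref{weyl}(a), $|\psi_2\pm i\psi_1|$ is comparable to $|\psi_\pm|$ in the closed upper half-plane, and $|\psi_\pm|^2\ge2|\kappa|$ for $z>-2$. On a small half-disc centred at a point of $(-2,\infty)$, the harmonic functions $t^{-1}\ln|\psi_2\pm i\psi_1|$ are therefore uniformly bounded, and they are at least $-C/t$ on the diameter. The claim follows by comparison with the harmonic measure of the arc.
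\end{itemize}

The roots of $P_+$ have sum zero, so $e_2^+\ge0$. Since $\re\Theta_+<0$ on $(e_1^+,e_2^+)$, property (ii) forces $e_1^+=e_2^+$. Thus $P_+=(4z+2a)^2(a-z)$ with $a:=e_0^+\le0$, and $A_0=3a^2$. The cubic $P_-=P_++2D$ has real roots and critical points $\pm a/2$, so $a\le e_0^-\le a/2\le e_1^-$.

Since $\re\Theta_-<0$ on $(-\infty,e_0^-)$, property (ii) gives $e_0^-\le-2$. In particular $a\le-2$. On $(a/2,-a/2)$ the function $\im\Theta_+=-\sqrt{-P_+}$ is strictly increasing, so (i) gives $a/2\ge-2$. Therefore $h=-2-a$ lies in $[0,2]=[0,c/6]$.

If $e_0^-<-2$, then $\im\Theta_-=\sqrt{-P_-}$ is strictly increasing on $(e_0^-,-2)$, contrary to (i). Hence $P_-(-2)=0$, which is \eqref{sel}.

It remains to identify the upstream state. For real $z>a$, the imaginary part of the limit of $m_+$ is
\[
\frac{(4z+2a)\sqrt{z-a}}{4z+2Q(\ell)} .
\]
It must be nonnegative, so $Q(\ell)=a$. Then $P_+(-a/2)=0$ gives $Q'(\ell)=0$. Thus the limit is $U_h$, and Theorem \ref{any} is proved.

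\end{document}
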